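# Proving the relaxation of a density wave in an isolated strongly repulsive 1D Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold-atom experiments show that a density wave in a closed interacting system relaxes within a few tunneling times. Neither experiment nor simulation can show that it stays relaxed. In this work, we prove a statement of this kind for the Bose-Hubbard chain at fixed large $U/J$, including a smooth trap. In every sufficiently long time window, however late, the root-mean-square even-odd imbalance and current are at most of order $[(J/U)\ln(U/J)]^{1/3}$. Neither this bound nor the window length grows with the size of the chain, and no spectral assumption or random initial state is used. For times up to order $U/J^2$, we further prove that blocks approach the maximum entropy state of hardcore bosons, and that matrix product states need a bond dimension exponential in time. In the same regime the nearest-neighbor coherence settles at $J/(2U)$. This is below the value in the Gibbs state of the same energy and density by a factor at least of order $\ln(U/J)$.

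---

The quench from the pattern $|\cdots,1,0,1,0,\cdots\rangle$ in an optical lattice is a standard test of equilibration in closed quantum systems. Trotzky *et al.* [1], following the proposal in Ref. [2], observed that densities, currents and coherences quickly reach steady values. They found these values compatible with a Gibbs state, and followed the dynamics beyond the reach of their matrix product state simulations.

Proofs have mostly stayed close to solvable limits. Local relaxation is established for free particles [2–4]. Coarse-grained densities of free fermions equilibrate from every initial state [5], on a known time scale [6]. Roos *et al.* [7] and, most recently, Shiraishi [8] included perturbations that break integrability, but their strength must be chosen small depending on the system size. General results for interacting systems assume non-degenerate gaps [9], draw the initial state at random [10], or take the decay of a correlation function or return probability as input [11,12].

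Here we treat the Bose-Hubbard chain and the initial state of Ref. [1], at a finite interaction that is held fixed as the chain grows. We bound densities and currents over all times, up to a residual that is a power of $J/U$. We then turn to the block entropy and the coherence. Complete proofs are given in the Supplementary Material.

***Setting and concept of the proof.*** We consider an open chain of $L$ sites and set $\hbar=J=1$. The Hamiltonian is $H=T+UV+W$, with

$$
T=-\sum_{j<L}(b_j^\dagger b_{j+1}+{\rm h.c.}),\qquad V=\frac12\sum_j n_j(n_j-1),\qquad W=\sum_jW_jn_j .
$$

Let $w=\max_j|W_j|$ and $F=\max_j|W_{j+1}-W_j|$, and define

$$
g=\frac{1+w}{U},\qquad \varepsilon=\frac1L+F .
$$

For a harmonic trap centered in the chain, with curvature $K\propto L^{-2}$, $w$ stays bounded and $\varepsilon=O(1/L)$. Throughout, $U>0$ and $g$ is below a small absolute constant. The letters $C,c$ denote positive absolute constants that may change from line to line.

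We call a unit vector $\psi$ *admissible* if it contains $N\le L$ atoms and $\|H\psi\|\le2(1+w)L$. Every $N$-atom state without multiply occupied sites is admissible. This includes the density wave $\psi_{\rm DW}$, which has one atom on each even site ($L$ even).

We extend the Jordan-Wigner fermions to the full bosonic space by

$$
c_j=Z_j\sigma_j,\qquad \sigma_j=|0\rangle\langle1|_j,\qquad Z_j=(-1)^{n_1+\dots+n_{j-1}} .
$$

For an $L\times L$ matrix $a$, put $Q[a]=\sum_{x,y}a_{xy}c_x^\dagger c_y$. Let $h$ be the one-particle matrix of $T+W$, and let $a_s=e^{ihs}ae^{-ihs}$.

**Proposition.** *For every admissible $\psi$, Hermitian $a$ and real $s$,*

$$
\big\|\big(e^{iHs}Q[a]e^{-iHs}-Q[a_s]\big)\psi\big\|\le Cg\,(1+|s|)\,L\,\|a\| .\tag{1}
$$

On its own, Eq. (1) says nothing beyond $s\sim1/g$. However, admissibility is conserved, so we may restart the comparison at any time from the true, unknown state. Free dephasing then removes a density wave from *every* state, because the Pauli principle bounds the weight of each momentum mode. Each time window is treated separately, and errors do not accumulate.

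That one finite window can control all later ones is also the theme of Refs. [11,12], there for correlation functions and ensembles. Our free estimate is akin to those of Ref. [6] and to velocity averaging in kinetic theory [13].

***Relaxation of densities and currents.*** The even-odd imbalance and current are

$$
I=\frac2L\sum_j(-1)^jn_j,\qquad \mathcal J=\frac1{iL}\sum_{j<L}(-1)^j\,(b_j^\dagger b_{j+1}-{\rm h.c.}) .
$$

At half filling, the fraction of atoms on odd sites is $(1-I)/2$. We write $\langle\cdot\rangle_t$ for expectation values in $\psi(t)=e^{-iHt}\psi$.

**Theorem 1.** *Let $\psi$ be admissible and let $O=I$ or $\mathcal J$. For every $t_0$ and all $2\le\tau\le\Theta$,*

$$
\left[\frac1\Theta\int_{t_0}^{t_0+\Theta}\langle O^2\rangle_t\,dt\right]^{1/2}\le C\left(\sqrt{\frac{\ln\tau}{\tau}}+g\tau+\varepsilon\tau^2\right).\tag{2}
$$

*In particular, if $\varepsilon\le g^2$ and $\Theta\ge g^{-2/3}\ln^{1/3}(1/g)$, the left side is at most $C[g\ln(1/g)]^{1/3}$.*

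The theorem bounds $\langle O^2\rangle$ rather than $\langle O\rangle^2$. The outcome of a single measurement at a random time in the window is therefore small with high probability. This rules out that the pattern survives as a mixture of its two translates. By linearity, the bound extends to ensembles of chains with different atom numbers.

Applied to eigenstates, the theorem gives $\langle O^2\rangle\le C[g\ln(1/g)]^{2/3}$ when $\varepsilon\le g^2$. This holds for *every* eigenstate with $N\le L$ and $|E|\le2(1+w)L$, and is an approximate form of strong eigenstate thermalization for these observables.

For $\psi_{\rm DW}$ and $t\ge0$, the proof also yields

$$
\big|\langle I\rangle_t-J_0(4t)\big|\le C\big[g(1+t)+\varepsilon(1+t)^2\big],\tag{3}
$$

where $J_0$ is the Bessel function known from the hardcore limit [2]. Hence the first term in Eq. (2) is of optimal order. Moreover, in a long chain, damping faster than $t^{-1/2}$ cannot set in before $t\sim g^{-2/3}$.

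***Growth of the block entropy.*** Let $\rho_\Lambda(t)$ be the reduced state of $\psi_{\rm DW}(t)$ on a block $\Lambda$ of $\ell$ consecutive sites. An overline denotes the mean over all such blocks. Let $\rho_\infty$ be the uniform mixture of the $2^\ell$ hardcore configurations, and let $\eta(x)=-x\ln x-(1-x)\ln(1-x)$.

**Theorem 2.** *There is a constant $C_0\ge1$ such that, whenever $t>0$ and*

$$
\delta(\ell,t):=C_0\left(\frac{\ell}{t}+gt+\varepsilon t^2\right)\le\frac12,
$$

*one has*

$$
\overline{S(\rho_\Lambda)}\ge\ell\,[\ln2-2\eta(\delta)],\qquad \overline{\|\rho_\Lambda-\rho_\infty\|_1}\le C\sqrt{\ell\,\eta(\delta)} .\tag{4}
$$

*For $C\le t\le c\min(g^{-1},\varepsilon^{-1/2})$, every normalized matrix product state with $L/2$ atoms within distance $c$ of $\psi_{\rm DW}(t)$ has bond dimension at least $e^{ct}$.*

In a long chain, all bounded local observables are thus close to their hardcore maximum entropy values, at most positions, for $1\ll t\ll1/g$. No time average is needed here. Linear entanglement growth is predicted by the quasiparticle picture [14] and was proved for a free chain by Schuch *et al.* [15]. Theorem 2 establishes it for the interacting model simulated in Ref. [1], up to times proportional to $U$.

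***Steady value of the coherence.*** We now take $W=0$ and consider

$$
\kappa=\frac1L\sum_{j<L}{\rm Re}\,\langle b_j^\dagger b_{j+1}\rangle .
$$

It vanishes in $\rho_\infty$, so it tests the relaxed state at first order in $1/U$.

**Theorem 3.** *For the initial state $\psi_{\rm DW}$, one has $0\le\kappa(t)\le C/U$ for $0\le t\le U$. Whenever $\delta=\delta(3,t)\le1/2$,*

$$
|2U\kappa(t)-1|\le C\sqrt{\eta(\delta)} .\tag{5}
$$

*In contrast, the Gibbs state $\rho_G\propto e^{-\beta(H-\mu N)}$ with the same mean energy and atom number has*

$$
\kappa_G\ge c\,\frac{\ln U}{U}.\tag{6}
$$

The interference visibility $4\kappa$ therefore has a plateau at $2J/U$. This proves, with its prefactor, the $J/U$ law observed in Ref. [1].

That law was regarded there as compatible with a thermal state. Equation (6) shows that at large $U$ the plateau is not thermal once the temperature is fixed by the energy. The Gibbs state gains entropy by creating doubly occupied sites, and pays for them by lowering its kinetic energy. Preliminary small-system numerics by Sorg *et al.* [16] had indicated deviations from thermal ensembles at large $U$.

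***Conclusions and Outlook.*** We have shown that a strongly repulsive Bose-Hubbard chain cannot sustain a density wave of low energy. After a time independent of the length, imbalance and current are small for most of every later window. We have also proved the build-up of block entropy and determined the plateau of the coherence.

The results are asymptotic in $U/J$. The constants are not optimized, so we make no quantitative claim at the experimental values $U/J\lesssim10$, and we do not derive the faster damping seen there. It remains open whether the residual in Theorem 1 vanishes at fixed $U$, and whether the coherence reaches its Gibbs value at times beyond $U/J^2$.

# Supplementary Material

## I. Comparison with free fermions

Let $P_j$ project onto $n_j\le1$, and put $D_j=1-P_j$ and $d_j=|0\rangle\langle2|_j$. The operator $M=\sum_jn_jD_j$ counts atoms on multiply occupied sites. It obeys $M\le N$ and $M\le2V$.

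In Secs. I and II, operators act on states with at most $L$ atoms, so $\|T+W\|\le(2+w)L$. As noted in Ref. [2], energy conservation suppresses multiple occupancy. For admissible $\psi$,

$$
\|M\psi\|\le2\|V\psi\|=\frac2U\|(H-T-W)\psi\|\le8gL .\tag{S1}
$$

We use three elementary estimates.

*(a)* For any operators $A_x,B_y$, the Cauchy-Schwarz inequality gives

$$
\Big|\Big\langle\phi\Big|\sum_{x,y}a_{xy}A_x^\dagger B_y\Big|\chi\Big\rangle\Big|\le\|a\|\Big(\sum_x\|A_x\phi\|^2\Big)^{1/2}\Big(\sum_y\|B_y\chi\|^2\Big)^{1/2}.
$$

*(b)* The $c_x$ commute with $V$ and with every $P_j$, and $\{c_x,c_y^\dagger\}=\delta_{xy}P_x$. Hence $\|\sum_xu_xc_x\|\le\|u\|$ for $u\in\mathbb C^L$. A singular value decomposition then gives $\|Q[a]\|\le\|a\|_1$.

*(c)* Let $X$ change $M$ by at most 2. Then

$$
\begin{aligned}
|\langle\phi|X|\chi\rangle|&\le\|M^{1/2}\phi\|\|M^{1/2}\chi\|\ \ \forall\phi,\chi&&\Rightarrow\quad\|X\chi\|\le C\|M\chi\|,\\
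|\langle\phi|X|\chi\rangle|&\le\|M^{1/2}\phi\|\|\chi\|+\|\phi\|\|M^{1/2}\chi\|\ \ \forall\phi,\chi&&\Rightarrow\quad\|X\chi\|\le C\|(M+1)^{1/2}\chi\|.
\end{aligned}
$$

Indeed, the block of $X$ from $M=m$ to $M=m+r$ has norm at most $\sqrt{m(m+2)}\le2m$ in the first case and $2\sqrt{m+2}$ in the second. For each of the five values of $r$, these blocks have orthogonal ranges.

**Equation of motion.** On one site, $\sigma b^\dagger=|0\rangle\langle0|$, $b^\dagger\sigma=|1\rangle\langle1|$, $\sigma b=\sqrt2\,d$ and $b\sigma=0$. Also, $b$ anticommutes with $(-1)^n$. Bonds not containing $j$ commute with $c_j$. For $i=j\pm1$ and $m=\max(i,j)$, these identities give

$$
[c_j,\,b_i^\dagger b_j+b_j^\dagger b_i]=Z_mP_jb_i+\sqrt2\,Z_jd_jb_i^\dagger,\qquad Z_m\sigma_i=c_i .
$$

Inserting $b=\sigma+\sqrt2\,|1\rangle\langle2|+Db$ and $b^\dagger=\sigma^\dagger+Db^\dagger$, we obtain

$$
[c_j,H]=\sum_ih_{ji}c_i+R_j^0+R_j^- .\tag{S2}
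$$

Here $R_j^{0}$ and $R_j^-$ are the sums, over the neighbors $i$ of $j$, of

$$
\begin{aligned}
R_{ji}^0&=Z_mD_j\sigma_i-Z_mP_jD_ib_i-\sqrt2\,Z_jd_jD_ib_i^\dagger,\\
R_{ji}^-&=-\sqrt2\,\big(Z_mP_j|1\rangle\langle2|_i+Z_jd_j\sigma_i^\dagger\big).
\end{aligned}
$$

Each of these five terms, $R$ say, satisfies $R^\dagger R\le2(n_iD_i+n_jD_j)$. Therefore

$$
\sum_{j,i}\big(\|R^0_{ji}\chi\|^2+\|R^-_{ji}\chi\|^2\big)\le C\|M^{1/2}\chi\|^2 .\tag{S3}
$$

The first remainder leaves a multiply occupied site behind, while the second lowers $V$ by exactly one:

$$
R_{ji}^0=(1-P_iP_j)R_{ji}^0,\qquad [V,R_{ji}^-]=-R_{ji}^- .
$$

For Hermitian $a$, define $X=\sum a_{xy}c_x^\dagger R_y^0$, $Y=\sum a_{xy}c_x^\dagger R_y^-$ and $B[a]=Y+Y^\dagger$. Equation (S2) gives

$$
[H,Q[a]]=Q[[h,a]]+X^\dagger-X+Y^\dagger-Y .
$$

Since $Y^\dagger-Y=[V,B[a]]$, a correction of Schrieffer-Wolff type [17] removes this term. With $\tilde Q[a]=Q[a]-B[a]/U$,

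$$
[H,\tilde Q[a]]=Q[[h,a]]+E[a],\qquad E[a]=X^\dagger-X-\frac1U[T+W,B[a]] .\tag{S4}
$$

**Bound on $X$.** By (b), $\sum_xa_{xy}c_x^\dagger$ has norm at most $\|a\|$ and commutes with $1-P_iP_y$. Hence

$$
|\langle\phi|X|\chi\rangle|\le\|a\|\sum_{y,i}\|(1-P_iP_y)\phi\|\,\|R_{yi}^0\chi\|\le C\|a\|\,\|M^{1/2}\phi\|\,\|M^{1/2}\chi\| .
$$

The operator $X$ changes $M$ by at most one. By (c) and (S1), both $\|X\psi\|$ and $\|X^\dagger\psi\|$ are at most $CgL\|a\|$ for admissible $\psi$.

**Bounds on $B$.** Estimate (a), Eq. (S3) and $M\le L$ give $\|B[a]\|\le CL\|a\|$. Next,

$$
[T+W,Y]=\sum_{x,y}a_{xy}\Big([c_x,T+W]^\dagger R_y^-+c_x^\dagger\,[T+W,R_y^-]\Big).
$$

For unit $\chi$, Eqs. (S2) and (S3) give $\sum_x\|[c_x,T+W]\chi\|^2\le C(1+w)^2L$.

The same bound holds for $\sum_y\|[T+W,R_y^-]\chi\|^2$. To see this, note that $R^-_{yi}$ commutes with every bond disjoint from $\{i,y\}$, and involves only occupations $\le2$ on $i$ and $y$. Its commutator with the bond $\{i,y\}$ is thus bounded by $C$, and that with $W$ by $Cw$. Its commutator with a bond leading to an outer site $z$, applied to $\chi$, has norm at most $C\|(n_z+1)^{1/2}\chi\|$. Squaring and summing proves the claim.

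By (a), $\|[T+W,B[a]]\|\le C(1+w)L\|a\|$. Altogether, $\|E[a]\psi\|\le CgL\|a\|$ for admissible $\psi$.

**Proof of the Proposition.** By (S4),

$$
\frac d{du}\,e^{iHu}\tilde Q[a_{s-u}]\psi(u)=e^{iHu}\Big(iE[a_{s-u}]+\frac1UB\big[i[h,a_{s-u}]\big]\Big)\psi(u).
$$

The vector $\psi(u)$ is admissible, $\|a_{s-u}\|=\|a\|$ and $\|h\|\le2+w$. The right side therefore has norm at most $CgL\|a\|$. We integrate from $0$ to $s$ and replace $\tilde Q$ by $Q$ at both ends, at a cost $CL\|a\|/U$. This gives Eq. (1). ∎

## II. Dephasing from an arbitrary state

Both observables have the form $O=L^{-1}\sum a_{xy}b_x^\dagger b_y$ with $a_{xy}=\alpha_{x-y}(-1)^y$. The nonzero coefficients are $\alpha_0=2$ for $I$ and $\alpha_{\pm1}=i$ for $\mathcal J$.

**Replacing bosons by fermions.** For $|x-y|\le1$ one has $c_x^\dagger c_y=\sigma_x^\dagger\sigma_y$. We write

$$
b_x^\dagger b_y-\sigma_x^\dagger\sigma_y=(b_x-\sigma_x)^\dagger b_y+\sigma_x^\dagger(b_y-\sigma_y)
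$$

and note that $\sum_x(b_x-\sigma_x)^\dagger(b_x-\sigma_x)=M$. For admissible $\psi$, estimates (a) and (c) and Eq. (S1) then give

$$
\|(O-Q[a]/L)\psi\|\le C\sqrt{g+1/L}\le C(\tau^{-1}+g\tau+\varepsilon\tau).\tag{S5}
$$

For $O=I$ the difference is diagonal and bounded by $2M/L$, so the left side is at most $Cg$.

**Removing boundaries and trap.** Extend $a$ by the same formula to an operator $a^\infty$ on $\ell^2(\mathbb Z)$. Let $h_\infty$ be the hopping matrix on $\mathbb Z$. It anticommutes with $(-1)^x$, so $a_s^\infty=e^{ih_\infty s}a^\infty e^{-ih_\infty s}$ has entries

$$
(a_s^\infty)_{xy}=(-1)^y\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\hat\alpha(k)\,e^{-4is\cos k}\,e^{ik(x-y)},\qquad\hat\alpha(k)=\sum_n\alpha_ne^{-ikn}.\tag{S6}
$$

Let $\Pi$ project onto the sites $1,\dots,L$, and put $\tilde a_s=\Pi a_s^\infty\Pi$. Then $\tilde a_0=a$ and

$$
\partial_s\tilde a_s-i[h,\tilde a_s]=i\Pi h_\infty(1-\Pi)a_s^\infty\Pi-i\Pi a_s^\infty(1-\Pi)h_\infty\Pi-i[{\rm diag}(W_x),\tilde a_s].
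$$

The first two terms have trace norm at most $C$, because $\|\Pi h_\infty(1-\Pi)\|_1=2$. The entries of the last term are bounded by $F|x-y|\,|(a_s^\infty)_{xy}|$. By Parseval's identity, its Hilbert-Schmidt norm is at most $C\sqrt L\,F(1+|s|)$. Its trace norm is at most $\sqrt L$ times larger. Integration gives

$$
\|a_s-\tilde a_s\|_1\le CL\varepsilon(1+|s|)^2 .\tag{S7}
$$

**Time average.** By (S6),

$$
Q[\tilde a_s]=\int\frac{dk}{2\pi}\,\hat\alpha(k)\,e^{-4is\cos k}\,\Phi(k),\qquad\Phi(k)=\sum_xe^{ikx}c_x^\dagger\sum_ye^{-i(k+\pi)y}c_y .
$$

Estimate (b) gives $\|\Phi(k)\|\le L$. We bound the indicator function of $[0,\tau]$ by $e^{1-|s|/\tau}$, expand the square and integrate over $s$. For *any* unit vector $\chi$,

$$
\begin{aligned}
\frac1\tau\int_0^\tau\|Q[\tilde a_s]\chi\|^2ds&\le CL^2\iint\frac{dk\,dk'}{(2\pi)^2}\,\frac{2}{1+16\tau^2(\cos k-\cos k')^2}\\
&=\frac{CL^2}{\tau}\int_{-\infty}^\infty e^{-|s|/\tau}J_0(4s)^2\,ds\le CL^2\,\frac{\ln\tau}\tau .
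\end{aligned}\tag{S8}
$$

The last step uses $J_0(z)^2\le\min(1,1/|z|)$ and $\tau\ge2$.

**Proof of Theorem 1.** Fix any $t$ and apply the Proposition to the admissible vector $\psi(t)$. With (S5), (S7) and (b), we find for $0\le s\le\tau$

$$
\|O\psi(t+s)\|\le L^{-1}\|Q[\tilde a_s]\psi(t)\|+C(\tau^{-1}+g\tau+\varepsilon\tau^2).
$$

Together with (S8), this proves Eq. (2) for every window of length $\tau$. A window of length $\Theta\ge\tau$ is covered by at most $2\Theta/\tau$ of these. The choice $\tau=g^{-2/3}\ln^{1/3}(1/g)$ gives the second statement. ∎

For Eq. (3), take $O=I$. By (S6),

$$
L^{-1}\langle\psi_{\rm DW}|Q[\tilde a_t]|\psi_{\rm DW}\rangle=L^{-1}\sum_{x\ {\rm even}}(\tilde a_t)_{xx}=J_0(4t).
$$

The errors are those of Eqs. (1) and (S7), and the bound $Cg$ stated after (S5).

## III. Block entropy from one-body correlations

The operators $f_x=Z_x\sum_{m\ge0}|2m\rangle\langle2m+1|_x$ obey the canonical anticommutation relations exactly on the bosonic Fock space. For a state $\psi$, put $G_{yx}=2\langle f_x^\dagger f_y\rangle-\delta_{xy}$. Then $\|G\|\le1$, so that

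$$
\Delta_x:=1-\sum_{y:\,|y-x|\ge\ell}|G_{yx}|^2\ge0 .
$$

**Lemma.** *Let $\psi$ be a pure state of definite atom number, and let $L\ge2\ell$. If $L^{-1}\sum_x\Delta_x\le\delta\le1/2$, then $\overline{S(\rho_\Lambda)}\ge\ell[\ln2-2\eta(\delta)]$.*

*Proof.* Fix a block $\Lambda$. The submatrix of $G$ with columns in $\Lambda$ and rows outside has a singular value decomposition $\sum_{r=1}^\ell\lambda_r|v_r\rangle\langle e_r|$. Since $\lambda_r\le1$,

$$
\sum_r\lambda_r\ge\sum_r\lambda_r^2\ge\ell-\sum_{x\in\Lambda}\Delta_x .
$$

With $f(u)=\sum_x\bar u_xf_x$, we define $4\ell$ Majorana operators by

$$
2f(e_r)=\xi_{2r-1}+i\xi_{2r},\qquad2f(v_r)=-\xi'_{2r}+i\xi'_{2r-1}.
$$

The $2\ell$ operators $\Gamma_m=i\xi_m\xi_m'$ commute and have eigenvalues $\pm1$. They satisfy

$$
\tfrac12\langle\Gamma_{2r-1}+\Gamma_{2r}\rangle=\langle f(e_r)^\dagger f(v_r)+{\rm h.c.}\rangle=\lambda_r .
$$

Measure all $\Gamma_m$ in $\psi$. The expected fraction $\delta_\Lambda$ of outcomes $-1$ is at most $(2\ell)^{-1}\sum_{x\in\Lambda}\Delta_x$. By subadditivity and concavity, the Shannon entropy of the outcomes is at most $2\ell\,\eta(\delta_\Lambda)$.

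Now perform the same measurement on a product vector between $\Lambda$ and its complement, with a definite atom number in $\Lambda$. We claim that every outcome has probability at most $2^{-\ell}$. The projector onto an outcome is

$$
\prod_m\frac{1\pm\Gamma_m}{2}=4^{-\ell}\sum_{\mathcal S\subset\{1,\dots,2\ell\}}({\rm phase})\;\xi_{\mathcal S}\,\xi'_{\mathcal S},
$$

where $\xi_{\mathcal S}$ and $\xi'_{\mathcal S}$ are ordered products.

Terms with odd $|\mathcal S|$ change the parity of $\Lambda$ and have zero mean. For even $|\mathcal S|$, the strings outside $\Lambda$ cancel and $\xi_{\mathcal S}$ acts on $\Lambda$ alone. The operator $\xi'_{\mathcal S}$ involves $\Lambda$ only through its parity, which is fixed. The mean therefore factorizes.

The $\xi_{\mathcal S}$ form an orthogonal unitary basis of a $2^\ell\times2^\ell$ matrix algebra. Hence $\sum_{\mathcal S}|\langle\xi_{\mathcal S}\rangle|^2\le2^\ell$, and likewise for $\xi'$. The Cauchy-Schwarz inequality proves the claim.

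Let $\omega$ be $\psi$ dephased in a Schmidt basis of definite atom numbers. It is a mixture of such product vectors, and the relative entropy of $\psi$ with respect to $\omega$ equals $S(\rho_\Lambda)$ [18]. Relative entropy does not increase under the measurement, so

$$
S(\rho_\Lambda)\ge\ell\ln2-2\ell\,\eta(\delta_\Lambda).
$$

There are at least $L/2$ blocks, and each site lies in at most $\ell$ of them. Thus $\overline{\delta_\Lambda}\le\delta$, and concavity of $\eta$ finishes the proof. ∎

**Proof of Theorem 2.** The hypothesis implies $t\ge2\ell$ and $L\ge2\ell$. Let $\zeta={\rm diag}((-1)^x)$, so that $\langle\psi_{\rm DW}|Q[a]|\psi_{\rm DW}\rangle={\rm tr}\,a(1+\zeta)/2$.

Since $\sum_x(f_x-c_x)^\dagger(f_x-c_x)\le M$, estimate (a) shows that replacing $c$ by $f$ changes $\langle Q[a]\rangle_t$ by at most $C\sqrt g\,L\|a\|$. We apply the Proposition, take the supremum over Hermitian $a$ with $\|a\|\le1$, and use $\sqrt g\le t^{-1}+gt$. With (S7), the matrix $G$ at time $t$ obeys

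$$
\|G-\zeta_{-t}\|_1+\|G-\tilde\zeta_{-t}\|_1\le CL\,(t^{-1}+gt+\varepsilon t^2).\tag{S9}
$$

We now estimate

$$
\sum_x\Delta_x=(L-{\rm tr}\,G^2)+\sum_{|x-y|<\ell}|G_{xy}|^2 .
$$

As $\zeta_{-t}^2=1$, the first term is at most $2\|G-\zeta_{-t}\|_1$. By (S6), the entries of $\tilde\zeta_{-t}$ have modulus $|J_{x-y}(4t)|$. The second term is therefore at most

$$
2L\sum_{|n|<\ell}J_n(4t)^2+2\|G-\tilde\zeta_{-t}\|_2^2\le\frac{CL\ell}{t}+4\|G-\tilde\zeta_{-t}\|_1 .
$$

Here we used the standard stationary-phase bound $J_n(z)^2\le C/z$ for $|n|\le z/2$. Thus $L^{-1}\sum_x\Delta_x\le\delta(\ell,t)$ for $C_0$ large, and the Lemma gives the entropy bound.

For the trace distance, compare $\rho_\Lambda$ with the diagonal product state whose site probabilities are $p(0)=p(1)=(1-g)/2$ and $p(n)=2^{1-n}g$ for $n\ge2$. These satisfy

$$
-\ln p(n_j)\le\ln2+2g+n_jD_j\ln(2/g).
$$

By (S1) and the entropy bound, the mean relative entropy is at most $2\ell\eta(\delta)+C\ell g\ln(1/g)$. This is at most $C\ell\eta(\delta)$, because $g\le\delta$. The comparison state is within trace distance $2\min(1,\ell g)$ of $\rho_\infty$. Pinsker's and Jensen's inequalities now give the second part of Eq. (4).

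Finally, moving the state by a distance $c$ changes $G$ by at most $4cL$ in trace norm. Take $\ell=\lfloor c_1t\rfloor$, with $c_1$ and $c$ small. The argument above then applies to the approximating state and gives a block of entropy at least $\frac12\ell\ln2$. A block of a matrix product state has entropy at most twice the logarithm of the bond dimension. ∎

## IV. Coherence at first order in $J/U$

Here $W=0$ and $g=1/U$. Since $\langle H\rangle=0$,

$$
\kappa=-\frac{\langle T\rangle}{2L}=\frac{\langle V\rangle}{2gL}.\tag{S10}
$$

Let $A_j=\sigma_j(\sigma_{j-1}+\sigma_{j+1})$, omitting sites outside the chain, and let $\mathcal A=\sum_jA_j^\dagger A_j\le4L$. We split $T=T_0+T_-+T_++T'$. The term $T_0=Q[h]$ is the hardcore hopping. The term $T_-=-\sqrt2\sum_jA_j^\dagger d_j$ contains the hops $(2,0)\to(1,1)$, and $T_+=T_-^\dagger$. Each hop in $T'$ has a multiply occupied site on its bond both before and after.

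Completing a square gives

$$
H=T_0-2g\mathcal A+T'+U\mathcal D,\tag{S11}
$$

$$
\mathcal D=\sum_j(d_j-\sqrt2\,gA_j)^\dagger(d_j-\sqrt2\,gA_j)+\Big(V-\sum_jd_j^\dagger d_j\Big).
$$

Here $T_0-2g\mathcal A$ is the known strong-coupling Hamiltonian [19]. Both parts of $\mathcal D$ are nonnegative, so the triangle inequality yields

$$
\big|\langle V\rangle^{1/2}-\sqrt2\,g\,\langle\mathcal A\rangle^{1/2}\big|\le\langle\mathcal D\rangle^{1/2}.\tag{S12}
$$

It remains to show that $\langle\mathcal D\rangle$ stays small.

**Error terms.** Consider a sum of local terms $o$, boundedly many per site, each supported on an interval $\Lambda$ of at most four sites. Write $P_\Lambda=\prod_{j\in\Lambda}P_j$ and $n_\Lambda=\sum_{j\in\Lambda}n_j$. We call the sum *inessential* if $P_\Lambda oP_\Lambda=0$ and both $\|o\chi\|$ and $\|o^\dagger\chi\|$ are at most $C\|(1+n_\Lambda)\chi\|$.

For such terms, $|\langle o\rangle|\le C\|(1-P_\Lambda)\psi\|\,\|(1+n_\Lambda)\psi\|$. Using $\sum_jn_j^2=2V+N$ and (S1), an inessential operator $\mathcal R$ obeys

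$$
g\,|\langle\mathcal R\rangle_t|\le Cg\sqrt{L\langle V\rangle_t}\le Cv(t),\qquad v(t):=\langle V\rangle_t+g^2L .\tag{S13}
$$

The local terms of $T'$ and $[T',T_0]$ are annihilated by $P_\Lambda$ from either side, conserve $n_\Lambda$, and are bounded by $Cn_\Lambda$. The expectation values of these two operators are therefore at most $C\langle M\rangle_t\le Cv(t)$ in modulus.

**An almost conserved quantity.** Put $Y_1=[T_-,T_0]$, $B_1=Y_1+Y_1^\dagger$, $\mathcal K=[T_-,T_+]$ and

$$
\mathcal G=T_0+gB_1-g\mathcal K .
$$

Both $T_0$ and $\mathcal K$ commute with $V$, while $[V,B_1]=-[T_-+T_+,T_0]$. The Jacobi identity gives $[T_+,Y_1]+[T_-,Y_1^\dagger]=[T_0,\mathcal K]$. Therefore

$$
[H,\mathcal G]=[T',T_0]+g\Big([T_0+T_-,Y_1]+[T_0+T_+,Y_1^\dagger]-[T_-+T_+,\mathcal K]+[T',B_1-\mathcal K]\Big).
$$

The bracket is inessential. Its first three commutators change $V$, and each product in the last has a hop of $T'$ as an outer factor. Hence $|\partial_t\langle\mathcal G\rangle_t|\le Cv(t)$. Also $\langle\mathcal G\rangle_0=0$, because $T_\pm\psi_{\rm DW}=0$ and $\langle T_0\rangle_0=0$.

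The operator $B_1$ is inessential since it changes $V$. So is $\mathcal K-2\mathcal A$. Indeed, between hardcore states only those terms of $T_-T_+$ survive that create and remove a pair on the same site, and they sum to $2\sum_jA_j^\dagger d_jd_j^\dagger A_j=2\mathcal A$.

**Proof of Eq. (5).** By (S11), $U\mathcal D=H-\mathcal G-T'+g\mathcal R$ with $\mathcal R$ inessential. It follows that

$$
\langle\mathcal D\rangle_t\le Cg\Big(v(t)+\int_0^tv(s)\,ds\Big).
$$

Equation (S12) gives $v\le2\langle\mathcal D\rangle+Cg^2L$. For small $g$, Grönwall's inequality then yields

$$
\langle\mathcal D\rangle_t\le Cg^3(1+t)L\qquad(0\le t\le1/g).
$$

Inserting this into (S10) and (S12), we find

$$
\sqrt{U\kappa(t)}=\sqrt{\langle\mathcal A\rangle_t/L}+O\big(\sqrt{g(1+t)}\big).
$$

This proves $0\le\kappa(t)\le C/U$ for $t\le U$. The three-site operator $A_j^\dagger A_j$ has mean $1/2$ in $\rho_\infty$. Theorem 2 with $\ell=3$ thus gives $\langle\mathcal A\rangle_t/L=\frac12+O(\sqrt{\eta(\delta)}+1/L)$. Since $g(1+t)+1/L\le C\eta(\delta)$, Eq. (5) follows. ∎

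## V. Deviation from the Gibbs state

The Gibbs state has the largest entropy among states with $\langle H\rangle=0$ and $\langle N\rangle=L/2$. We bound this entropy from below by a trial state.

Let $p=\frac1{10}g^2\ln(1/g)$. Give each site, independently, the occupations $0,1,2$ with probabilities $\frac12+p,\ \frac12-2p,\ p$. The entropy per site is at least $\ln2+p\ln(1/p)-Cp$.

Group the sites into $L/2$ disjoint neighboring pairs. In the density matrix of each pair, add the off-diagonal elements $Up$ between $|1,0\rangle$ and $|0,1\rangle$. For small $g$, the corresponding diagonal elements $q=(\frac12+p)(\frac12-2p)$ satisfy $q\ge\frac15\ge Up$, so this is a state.

Each pair holds one atom on average. Its interaction energy is $2Up$ and its kinetic energy is $-2Up$. Bonds between pairs have zero mean. Both constraints are therefore met.

The added elements split the doubly degenerate eigenvalue $q$ into $q\pm Up$. This lowers the entropy of a pair by at most $2(Up)^2/q\le10U^2p^2$. For small $g$,

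$$
\frac{S(\rho_G)}L\ge\ln2+p\,\big[\ln(1/p)-C-5U^2p\big]\ge\ln2+\frac{g^2\ln^2(1/g)}{10}.
$$

For an upper bound, let $\nu=\langle V\rangle_G/L$. By (S10), $\kappa_G=U\nu/2$, so we may assume $\nu\le1/2$. The variational inequality $S\le\ln{\rm tr}\,e^{-xV}+x\langle V\rangle$ with $x=\ln(1/\nu)$ gives

$$
\frac{S(\rho_G)}L\le\ln(2+2\nu)+\nu\ln(1/\nu)\le\ln2+\nu\,[1+\ln(1/\nu)] .
$$

The function $\nu[1+\ln(1/\nu)]$ is increasing on $(0,1)$. Comparing the two bounds therefore forces $\nu\ge c\,g^2\ln(1/g)$. This is Eq. (6), and completes the proof of Theorem 3. ∎
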